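\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\dg}{\mathfrak D}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ii}{{\rm i}}
\newcommand{\pt}{\hat\otimes_{\rm i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\const}{\operatorname{const}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher operator derivatives]{Higher operator derivatives\\ from Lagrange's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peller's theorem on the $m$th derivative of $t\mapsto\f(A+tK)$, where $A$ is self-adjoint and possibly unbounded, $K$ is bounded and self-adjoint, and $\f\in B^m_{\infty1}(\R)\cap B^1_{\infty1}(\R)$. The necessary tensor estimate for divided differences is obtained, for all orders at once, by moving the nodes off the real line and averaging Lagrange's formula over a circle. Differentiability then follows from the Neumann series. The argument also covers unitary operators.
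\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a self-adjoint operator on Hilbert space, let $K$ be a bounded self-adjoint operator, and put $A_t=A+tK$. For bounded $A$ and sufficiently smooth $\f$, Daletskii and Krein \cite{DK} expressed the derivatives of $\f(A_t)$ through the divided differences $\dg^m\f$:
\begin{equation}\label{main}
\frac{d^m}{dt^m}\f(A_t)\Big|_{t=0}
=m!\int\!\cdots\!\int(\dg^m\f)(\la_0,\dots,\la_m)\,dE_A(\la_0)K\cdots K\,dE_A(\la_m).
\end{equation}
Here $E_A$ is the spectral measure of $A$. The case $m=1$ was developed by Birman and Solomyak \cite{BS}, and Peller \cite{Pe1,Pe2} showed that the Besov condition $\f\in B^1_{\infty1}(\R)$ suffices for it. Higher derivatives were studied by Sten'kin \cite{S}.

In \cite{Pe3} Peller defined the integral in \eqref{main} for integrands in an integral projective tensor product. He proved that $\dg^m\f$ is such an integrand if $\f\in B^m_{\infty1}(\R)$, and that \eqref{main} holds for all $A$ and $K$ if $\f\in B^m_{\infty1}(\R)\cap B^1_{\infty1}(\R)$. The purpose of this paper is to give a simpler proof of both statements.

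The proof in \cite{Pe3}, written out there for $m=2$, has two parts. For the tensor estimate, the divided difference of a function with spectrum in $[M/2,2M]$ is written as a Fourier integral and split by a homogeneous partition of unity. The resulting Fourier multipliers are estimated, and a regularization removes the assumption that the Fourier transform is integrable. The derivatives are then computed one after another, using perturbation formulae for integrals with several spectral measures and the operator continuity of the tensor factors.

Nikitopoulos \cite{N1} gave a detailed treatment of all orders, also based on perturbation formulae, and extended the theorem to Fr\'echet derivatives in operator ideals. For bounded $A$ he showed that polynomial approximation can replace the second part \cite{N2,N3}, with Peller's tensor estimate as an input (see \cite[Theorem 4.9]{N3}). Simpler tensor representations are known for smaller classes of functions: for Wiener classes \cite{ACDS}, and for $C^{m+2}$ functions satisfying weighted integrability conditions \cite{HMN}.

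Our proof rests on the following observation. Suppose that $f$ is a bounded function on $\R$ with compact spectrum, so that $f$ is entire, and consider
$$
F(z)=(\dg^mf)(\la_0,\la_1+z,\dots,\la_m+mz).
$$
For nonreal $z$ the nodes lie on different horizontal lines. The terms of Lagrange's formula can then be estimated separately, and the tensor norm of $F(z)$ is $O(|\im z|^{-m})$. We want $F(0)$. By the mean value property, for every entire $F$ and $r>0$,
\begin{equation}\label{mean}
F(0)=\int_\T(1-\zeta^2)^mF(r\zeta)\,\frac{|d\zeta|}{2\pi},
\qquad\text{and}\qquad|1-\zeta^2|=2|\im\zeta|\quad\text{on }\T.
\end{equation}
The weight cancels the singularity exactly, and this proves the tensor estimate. The bound contains a factor $1/m!$, so the Taylor series of $f(A_t)$, which for bounded $A$ comes from the Neumann series, survives the passage to unbounded $A$. It remains to add up the Littlewood--Paley pieces of $\f$. No multiplier estimates, regularization, perturbation formulae or induction on $m$ are needed.

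The separate ingredients are old. Weights like the one in \eqref{mean} go back to Carleman and are familiar from Newman's proof of the prime number theorem \cite{Ne}. Writing $(\la-\mu+a)^{-1}$ as a Fourier integral is a standard way of solving Sylvester's equation; see \cite{BDM}. Norm convergent Taylor series of multiple operator integrals appear, for other classes of functions, in \cite{CNP}. The reduction to functions with compact spectrum is the one used by Peller. What appears to be new is the averaged Lagrange formula \eqref{key} and the resulting proof.

In \S\,2 and \S\,3 we fix definitions and prove two elementary lemmas. Unitary operators are treated in \S\,4. The main theorem is proved in \S\,5, which does not depend on \S\,4. The only outside results we use are textbook facts, stated where they are needed.

\section{Besov spaces}

Let $\F$ be the Fourier transform, $(\F f)(x)=\int f(s)e^{-\ii xs}ds$. For $\sigma>0$, denote by $\E_\sigma$ the set of bounded continuous functions $f$ on $\R$ such that $\F f$ is supported in $[-\sigma,\sigma]$. These are exactly the restrictions to $\R$ of the entire functions that are $O(e^{\sigma|\im z|})$, and they satisfy
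\begin{equation}\label{growth}
|f(z)|\le e^{\sigma|\im z|}\|f\|_\infty,\qquad \|f'\|_\infty\le\sigma\|f\|_\infty,
\end{equation}
where the norms are taken over $\R$ (see \cite[Theorem 7.23]{R} and \cite[Chapters 6 and 11]{Bo}).

Fix a smooth function $w\ge0$, supported in $[1/2,2]$, with $\sum_{n\in\Z}w(x/2^n)=1$ for $x>0$. For a tempered distribution $\f$, define $\f_n$ by $\F\f_n=w(|x|/2^n)\F\f$. For an integer $m\ge1$, the space $B^m_{\infty1}(\R)$ is defined by
$$
\|\f\|_{B^m_{\infty1}}=\|\f^{(m)}\|_\infty+\sum_{n\in\Z}2^{nm}\|\f_n\|_\infty<\infty .
$$
(In \cite{Pe3} the positive and negative frequencies are separated, which gives an equivalent seminorm.) For such $\f$ we have $\f_n\in\E_{2^{n+1}}$ and
\begin{equation}\label{LP}
\f^{(m)}=c+\sum_{n\in\Z}\f_n^{(m)},\qquad c\in\C,\quad|c|\le\const\|\f\|_{B^m_{\infty1}}.
\end{equation}
Indeed, the series converges absolutely and uniformly by \eqref{growth}. Its sum differs from $\f^{(m)}$ by a bounded function with spectrum in $\{0\}$, that is, by a constant.

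On the unit circle $\T$, put $\f_0=\sum_{|k|\le1}\hat\f(k)z^k$ and $\f_n=\sum_kw(|k|/2^n)\hat\f(k)z^k$ for $n\ge1$. The space $B^m_{\infty1}(\T)$ is defined by $\sum_{n\ge0}2^{nm}\|\f_n\|_\infty<\infty$. Here $\f=\sum_{n\ge0}\f_n$, and $\f_n$ is a trigonometric polynomial of degree at most $2^{n+1}$.

\section{Multiple operator integrals}

\noindent{\bf Divided differences.} At distinct nodes the divided difference is given by Lagrange's formula
\begin{equation}\label{lag}
(\dg^mf)(\la_0,\dots,\la_m)=\sum_{j=0}^mf(\la_j)\prod_{l\ne j}\frac1{\la_j-\la_l},
\end{equation}
and it is extended to coinciding nodes by continuity. If $f$ is holomorphic near the closure of a bounded domain $\Omega$ with smooth boundary, the residue theorem gives
\begin{equation}\label{her}
(\dg^mf)(\la_0,\dots,\la_m)=\frac1{2\pi\ii}\int_{\partial\Omega}\frac{f(z)\,dz}{(z-\la_0)\cdots(z-\la_m)},\qquad\la_j\in\Omega.
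\end{equation}
In particular, $\dg^mf$ is entire if $f$ is. If $f\in C^m(\R)$, then $m!\,\dg^mf$ is an average of $f^{(m)}$ (see \cite[Chapter 4, \S\,7]{DL}), so
\begin{equation}\label{sup}
\|\dg^mf\|_\infty\le\|f^{(m)}\|_\infty/m!.
\end{equation}

\medskip
\noindent{\bf Operator integrals.} Let $\Lambda\subset\C$ be closed. A function $\psi$ on $\Lambda^{m+1}$ belongs to the \emph{integral projective tensor product} if
\begin{equation}\label{rep}
\psi(\la_0,\dots,\la_m)=\int_Qf_0(\la_0,x)\cdots f_m(\la_m,x)\,d\nu(x),
\end{equation}
where $\nu$ is a complex measure on a measurable space $Q$, and the $f_j$ are measurable functions on $\Lambda\times Q$ with $|f_j|\le1$. The norm $\|\psi\|_{\pt}$ is the infimum of the total variations $\|\nu\|$. This is the definition of \cite{Pe3}, with the norms of the factors absorbed into the measure. Absolutely convergent series are summed in this space by taking the disjoint union of the spaces $Q$.

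Let $L$ be a self-adjoint or unitary operator whose spectrum $\spec(L)$ lies in $\Lambda$, and let $T_1,\dots,T_m$ be bounded operators. The multiple operator integral
$$
\I_L(\psi;T_1,\dots,T_m)=\int\!\cdots\!\int\psi\,dE_L(\la_0)T_1\cdots T_m\,dE_L(\la_m)
$$
is defined to be the weak integral
\begin{equation}\label{moi}
\int_Qf_0(L,x)T_1f_1(L,x)\cdots T_mf_m(L,x)\,d\nu(x).
\end{equation}
That this definition is correct is known \cite{Pe3,ACDS}. We include a proof for completeness.

\begin{lem}\label{correct}
The integral \eqref{moi} exists and depends on the representation \eqref{rep} only through the values of $\psi$ on $\spec(L)^{m+1}$. Its norm is at most $\|\psi\|_{\pt}\|T_1\|\cdots\|T_m\|$.
\end{lem}

\begin{proof}
Fix vectors $u_{m+1}$ and $v_0$, and let $G(x)$ be the integrand of \eqref{moi}. If $T_j=(\cdot,v_j)u_j$ for $1\le j\le m$, then
$$
(G(x)u_{m+1},v_0)=\prod_{j=0}^m\int f_j(\la,x)\,d\mu_j(\la),\qquad\mu_j=(E_L(\cdot)u_{j+1},v_j).
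$$
By Fubini's theorem this function is measurable, and its $\nu$-integral equals $\int\psi\,d(\mu_0\times\dots\times\mu_m)$, which is determined by $\psi$. Finite rank $T_j$ follow by linearity.

In general, pass to a separable subspace that contains $u_{m+1},v_0$ and reduces $L,T_1,\dots,T_m$. Replace $T_j$ by $P_NT_j$, where $P_N$ are finite rank projections tending strongly to the identity, and use dominated convergence. The norm bound is immediate from \eqref{moi}.
\end{proof}

The next lemma is the classical perturbation series of the holomorphic functional calculus.

\begin{lem}\label{neumann}
Let $L$ be unitary, or bounded and self-adjoint. Let $f$ and $\Omega\supset\spec(L)$ be as in \eqref{her}, and let $d=\operatorname{dist}(\spec(L),\partial\Omega)$. If $\|X\|<d$, then
$$
f(L+X)=f(L)+\sum_{m\ge1}\I_L(\dg^mf;X,\dots,X).
$$
The $m$-linear map $\I_L(\dg^mf;\,\cdot\,)$ has norm at most $Cd^{-m}$, with $C$ independent of $m$.
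\end{lem}

\begin{proof}
For $z\notin\Omega$ the resolvent $R(z)=(z-L)^{-1}$ has norm at most $1/d$. Hence $\spec(L+X)\subset\Omega$, and $(z-L-X)^{-1}=\sum_{m\ge0}R(z)(XR(z))^m$ uniformly on $\partial\Omega$. Multiply by $f(z)/2\pi\ii$ and integrate. After normalization of the factors, \eqref{her} is a representation \eqref{rep} of $\dg^mf$ on $\spec(L)^{m+1}$ with $\|\nu\|\le Cd^{-m}$. The $m$th term of the integrated series is the corresponding integral \eqref{moi}.
\end{proof}

\section{The case of unitary operators}

In this section $U$ is unitary, $A$ is bounded and self-adjoint, and $U_t=e^{\ii tA}U$. Let $V_m$ be the projective tensor product of $m+1$ copies of $C(\T)$. It is a Banach algebra of continuous functions on $\T^{m+1}$, and its norm dominates $\|\cdot\|_{\pt}$.

\begin{thm}\label{utens}
If $\f\in B^m_{\infty1}(\T)$, then $\dg^m\f\in V_m$.
\end{thm}

\begin{thm}\label{uder}
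If $\f\in B^m_{\infty1}(\T)$, then $t\mapsto\f(U_t)$ is $m$ times continuously differentiable in the operator norm, and
\begin{equation}\label{uform}
\frac{d^m}{dt^m}\f(U_t)=\ii^m\sum_{k=1}^m\ \sum_{\substack{l_1+\dots+l_k=m\\ l_1,\dots,l_k\ge1}}\frac{m!}{l_1!\cdots l_k!}\,
\I_{U_t}\big(\dg^k\f;A^{l_1}U_t,\dots,A^{l_k}U_t\big).
\end{equation}
\end{thm}

The formula in Theorems 4.2 and 4.4 of the 2005 preprint of \cite{Pe3} involves only $\dg^m\f$ and needs correction: for $\f(z)=z$ the second derivative at $0$ is $-A^2U$, whereas $\dg^2\f=0$. The correct form \eqref{uform} is known; see \cite{Co}, for example, for perturbations in Schatten classes.

\begin{proof}[Proof of Theorem \ref{utens}]
Let $f$ be a trigonometric polynomial of degree at most $N$, $N\ge1$. We claim that
\begin{equation}\label{uest}
\|\dg^mf\|_{V_m}\le C_mN^m\|f\|_\infty .
\end{equation}
Since $\dg^mf$ is a Laurent polynomial,
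$$
F(z)=(\dg^mf)(\la_0,e^{\ii z}\la_1,\dots,e^{\ii mz}\la_m)
$$
is an entire function of $z$ with values in $V_m$. Let $|z|=1/N$ and $y=\im z\ne0$. The $j$th node has modulus $e^{-jy}$, so for $j\ne l$ a geometric series gives
$$
\big\|(e^{\ii jz}\la_j-e^{\ii lz}\la_l)^{-1}\big\|_{V_m}\le|e^{-jy}-e^{-ly}|^{-1}\le e^m/|y|.
$$
Also, $|f(e^{\ii jz}\la_j)|\le e^m\|f\|_\infty$, by \eqref{growth} applied to $s\mapsto f(e^{\ii s}\la_j)$. Now \eqref{lag} yields $\|F(z)\|_{V_m}\le(m+1)e^{m+m^2}|y|^{-m}\|f\|_\infty$, and \eqref{mean} with $r=1/N$ gives \eqref{uest}.

It follows that $\sum_n\dg^m\f_n$ converges absolutely in $V_m$. Its sum equals $\dg^m\f$ at distinct nodes by \eqref{lag}, and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uder}]
Let $f$ be a trigonometric polynomial. Apply Lemma \ref{neumann} with $L=U$, $\Omega=\{1/2<|z|<2\}$ and
$$
X=U_t-U=\sum_{l\ge1}\frac{(\ii t)^l}{l!}A^lU .
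$$
If $e^{|t|\|A\|}-1<1/2$, the multiple series obtained by expanding each $X$ converges absolutely. Thus $f(U_t)$ is a power series in $t$, and its coefficient of $t^m$ gives \eqref{uform} for $f$ at $t=0$. Replacing $U$ by $U_t$ gives it for all $t$.

By \eqref{uest}, for $k\le m$ the $k$th derivative of $\f_n(U_t)$ has norm at most $\const2^{nk}\|\f_n\|_\infty$, uniformly in $t$. So $\f(U_t)=\sum_n\f_n(U_t)$ can be differentiated $m$ times term by term. Since $\dg^k\f=\sum_n\dg^k\f_n$ in $V_k$ for $k\le m$, we obtain \eqref{uform}.
\end{proof}

\section{The case of self-adjoint operators}

Now $A$ is an arbitrary self-adjoint operator, $K$ is bounded and self-adjoint, and $A_t=A+tK$. The following two theorems contain Theorems 5.5 and 5.6 of \cite{Pe3}.

\begin{thm}\label{tens}
Let $m\ge1$ and $\f\in B^m_{\infty1}(\R)$. Then $\dg^m\f$ has a representation \eqref{rep} on $\R^{m+1}$ with $\|\nu\|\le\const\|\f\|_{B^m_{\infty1}}$. Its factors $g=f_j(\cdot,x)$ can be chosen operator continuous, which means that $\|g(A_t)-g(A)\|\to0$ as $t\to0$ for all $A$ and $K$.
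\end{thm}

\begin{thm}\label{der}
Let $m\ge1$ and $\f\in B^m_{\infty1}(\R)\cap B^1_{\infty1}(\R)$. Then $\f(A_t)-\f(A)$ is defined on $\Dom A$ and extends to a bounded operator. As a function of $t$ it is $m$ times continuously differentiable in the operator norm, and
\begin{equation}\label{form}
\frac{d^m}{dt^m}\big(\f(A_t)-\f(A)\big)=m!\,\I_{A_t}(\dg^m\f;K,\dots,K).
\end{equation}
\end{thm}

We first treat functions with compact spectrum.

\begin{lem}\label{band}
Let $f\in\E_\sigma$ and $m\ge1$. Then $\dg^mf$ has a representation \eqref{rep} on $\R^{m+1}$ with factors in $\bigcup_\tau\E_\tau$ and with
$$
\|\nu\|\le\frac{(8\sigma)^m}{m!}\|f\|_\infty .
$$
\end{lem}

\begin{proof}
Fix real $\la_0,\dots,\la_m$. The function $F(z)=(\dg^mf)(\la_0,\la_1+z,\dots,\la_m+mz)$ is entire, and its nodes are distinct when $z\notin\R$. By \eqref{mean} and \eqref{lag}, with $z=\zeta/\sigma$,
\begin{equation}\label{key}
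(\dg^mf)(\la_0,\dots,\la_m)=\sum_{j=0}^m\int_\T\frac{(1-\zeta^2)^m\,f(\la_j+jz)}{\prod_{l\ne j}\big(\la_j-\la_l+(j-l)z\big)}\,\frac{|d\zeta|}{2\pi}.
\end{equation}
For real $x$ and nonreal $a$ we have
$$
\frac1{x+a}=\int_\R e^{\ii sx}k_a(s)\,ds,\qquad\|k_a\|_{L^1}=\frac1{|\im a|},
$$
where $k_a(s)=-\ii\,(\operatorname{sgn}s)\,e^{\ii sa}$ if $s\im a>0$, and $k_a(s)=0$ otherwise. Apply this to each factor of the denominator in \eqref{key}. The $j$th term becomes the integral over $\T\times\R^m$ of
$$
f(\la_j+jz)\prod_{l\ne j}e^{\ii s_l\la_j}e^{-\ii s_l\la_l}
\quad\text{against}\quad
(1-\zeta^2)^m\Big(\prod_{l\ne j}k_{(j-l)z}(s_l)\,ds_l\Big)\frac{|d\zeta|}{2\pi}.
$$
The integrand is a product of functions of the individual variables, each in some $\E_\tau$. By \eqref{growth} the function of $\la_j$ is bounded by $e^j\|f\|_\infty$, and the others are unimodular. The measure has total variation
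$$
\int_\T(2|\im\zeta|)^m\prod_{l\ne j}\frac{\sigma}{|j-l|\,|\im\zeta|}\,\frac{|d\zeta|}{2\pi}=\frac{(2\sigma)^m}{j!\,(m-j)!}.
$$
Normalizing and summing over $j$, we get a representation \eqref{rep} with
$$
\|\nu\|\le(2\sigma)^m\|f\|_\infty\sum_{j=0}^m\frac{e^j}{j!\,(m-j)!}=\frac{\big(2(1+e)\sigma\big)^m}{m!}\|f\|_\infty.\qedhere
$$
\end{proof}

\begin{lem}\label{taylor}
If $f\in\E_\sigma$, then for all real $t$
\begin{equation}\label{series}
f(A_t)=f(A)+\sum_{m\ge1}t^m\,\I_A(\dg^mf;K,\dots,K),
\end{equation}
and the series converges in norm. Consequently, $t\mapsto f(A_t)$ is infinitely differentiable, and for $m\ge1$
\begin{equation}\label{bern}
\frac{d^m}{dt^m}f(A_t)=m!\,\I_{A_t}(\dg^mf;K,\dots,K),\qquad
\Big\|\frac{d^m}{dt^m}f(A_t)\Big\|\le(8\sigma\|K\|)^m\|f\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{band}, the $m$th term of \eqref{series} has norm at most
\begin{equation}\label{major}
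(8\sigma|t|\,\|K\|)^m\|f\|_\infty/m!,
\end{equation}
whatever $A$ is. For bounded $A$, identity \eqref{series} is Lemma \ref{neumann} with $\Omega$ a large disc.

In general, put $A_{[N]}=AE_A([-N,N])$. We use the following standard fact \cite[Theorems VIII.25(a) and VIII.20(b)]{RS}: if $B_N$ and $B$ are self-adjoint, the $B_N$ are bounded, and $B_N\xi\to B\xi$ for all $\xi\in\Dom B$, then $g(B_N)\to g(B)$ strongly for every bounded continuous $g$. It shows that $f(A_{[N]}+tK)\to f(A_t)$ strongly, and that $g(A_{[N]})\to g(A)$ strongly for $g=f$ and for every factor $g$ in Lemma \ref{band}. By dominated convergence in \eqref{moi}, each term of the series \eqref{series} for $A_{[N]}$ tends weakly to the corresponding term for $A$. The summable bound \eqref{major} lets us pass to the limit in the sum.

Finally, \eqref{bern} follows from \eqref{series} and \eqref{major} with $A_t$ in place of $A$.
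\end{proof}

\begin{proof}[Proof of Theorem \ref{tens}]
By \eqref{LP} and \eqref{sup},
\begin{equation}\label{sum}
\dg^m\f=\frac c{m!}+\sum_{n\in\Z}\dg^m\f_n .
\end{equation}
Lemma \ref{band} represents $\dg^m\f_n$ by a measure of total variation at most $2^{(n+4)m}\|\f_n\|_\infty/m!$. The disjoint union of these representations, together with the constant term, is the required one. Its factors lie in $\bigcup_\tau\E_\tau$, so they are operator continuous by Lemma \ref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{der}]
Integrating \eqref{LP} of order one, we find a constant $b$ such that
\begin{equation}\label{first}
\f(x)=\f(0)+bx+\sum_{n\in\Z}\big(\f_n(x)-\f_n(0)\big).
\end{equation}
The $n$th term is at most $2^{n+1}\|\f_n\|_\infty|x|$ in modulus, and $\sum2^n\|\f_n\|_\infty<\infty$. By the spectral theorem we can therefore substitute $A_t$ for $x$ on $\Dom A_t=\Dom A$. On this domain
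\begin{equation}\label{diff}
\f(A_t)-\f(A)=btK+\sum_{n\in\Z}\big(\f_n(A_t)-\f_n(A)\big).
\end{equation}
The terms of this series vanish at $t=0$. By \eqref{bern}, for $1\le k\le m$ the $k$th derivative of the $n$th term has norm at most
$$
(16\|K\|)^k\,2^{nk}\|\f_n\|_\infty\le(16\|K\|)^k(2^n+2^{nm})\|\f_n\|_\infty,
$$
which is summable in $n$ and independent of $t$. Hence the series converges in norm and defines a $C^m$ function that can be differentiated term by term.

Differentiating \eqref{first} $m$ times shows that the constant $c$ in \eqref{LP} and \eqref{sum} equals $b$ if $m=1$ and $0$ if $m>1$. In both cases the $m$th derivative of $btK$ is $cK^m$. Thus the $m$th derivative of \eqref{diff} is
\begin{equation}\label{last}
cK^m+m!\sum_{n\in\Z}\I_{A_t}(\dg^m\f_n;K,\dots,K)=m!\,\I_{A_t}(\dg^m\f;K,\dots,K),
\end{equation}
because the series \eqref{sum} converges absolutely in the norm $\|\cdot\|_{\pt}$.
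\end{proof}

\begin{rem}
Identity \eqref{last} requires only that $\f\in B^m_{\infty1}(\R)$. It gives formula \eqref{main} for the generalized $m$th derivative of \cite{Pe3}, which is defined by differentiating the Littlewood--Paley expansion term by term.
\end{rem}

\begin{rem}
For bounded $A$, the conclusion of Theorem \ref{der} holds whenever $\f$ belongs to $B^m_{\infty1}(\R)$ locally, as noted in \cite{Pe3}. Indeed, for $t$ in a bounded set only the values of $\f$ on a bounded interval matter, so we may assume that $\f\in B^m_{\infty1}(\R)$. Write $\f=g+\sum_{n\ge0}\f_n$. The function $g$ has compact spectrum, so it is entire and Lemma \ref{neumann} applies to it. The series is differentiated term by term as above.
\end{rem}

\end{document}
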